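# Quantum likelihood orders and cancellation: a representation theorem and its odd-dimensional exceptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A likelihood order ranks the subspaces of a Hilbert space by how likely they are judged to be. Lehrer and Shmaya [2006] left open whether, in finite dimension, every continuous order satisfying de Finetti's axiom, negation and monotonicity is the order of a quantum state. We answer this question in every dimension, over both the real and the complex numbers. The answer depends on parity. In every even dimension $d\ge4$ it is yes, which gives a qualitative form of Gleason's theorem. In dimension two, and in every odd dimension $d\ge 3$, it is no. For odd $d\geq5$ we describe all the counterexamples: they differ from the order of a state only in how they interleave the two middle dimensions. It follows that, for every $d\ge4$, a single cancellation axiom of length four characterises the representable orders among the continuous ones. The proof first determines the comparisons between atoms, and then reduces the remaining comparisons to a system of strict and weak linear inequalities.

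*Key words and phrases:* comparative probability, quantum probability, Gleason's theorem, de Finetti's axiom, cancellation axioms, measurement theory

## 1 Introduction

Lehrer and Shmaya [2006] propose to base quantum probability on comparisons alone. An agent ranks the subspaces of a Hilbert space by likelihood. Her ranking respects inclusion, is reversed by orthogonal complementation, and obeys de Finetti's axiom: adjoining the same orthogonal event to both sides of a comparison does not change it. Gleason [1957] showed that, from dimension three on, numerical probabilities on subspaces must follow the Born rule. Does a continuous ranking already follow it, before any numbers are assigned?

On finite Boolean algebras the corresponding question has a negative answer [Kraft et al., 1959]. Representability there requires an infinite scheme of cancellation axioms. On infinite-dimensional Hilbert spaces the answer is positive [Mutangadura, 1990, 1992]. For finite-dimensional Hilbert spaces, Lehrer and Shmaya treated pure states and the uniform state, and left the general case open.

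In this paper we settle that case. If the dimension is even and at least four, every continuous likelihood order is represented by a density operator (Theorem 4.5). In every odd dimension $d\ge3$ there are continuous orders that no density operator represents, even partially (Proposition 4.7). For odd $d\ge5$ we classify these orders (Theorem 4.8). The classification shows that the whole cancellation scheme can be replaced by its instance of length four (Theorem 4.9).

Our strategy resembles that of Mierzewski's [2025] representation theorem for probabilistically stable revision. He shows that a qualitative structure is fixed by its comparisons involving atoms, writes these as strict and weak linear inequalities, and identifies the obstructions to solving them with balanced sequences of events. Our proof has a similar division of labour. Since our atoms form a continuum, the first step needs different, topological arguments. The parity of the dimension enters in the second step.

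We give two applications. The first is a test for representability in odd dimensions: the order must survive the addition of one more dimension. The second determines which finite lists of strict and weak judgments are consistent with the axioms.

## 2 Likelihood orders and quantum probability

Throughout, $H$ is a real or complex Hilbert space of finite dimension $d$. We write $G_k$ for the space of $k$-dimensional subspaces, which is compact and connected. Members of $G_1$ are *rays* and members of $G_2$ are *planes*. The orthogonal projection onto $A$ is $\Pi_A$, and the distance between subspaces is $\|\Pi_A-\Pi_B\|$. We use $\oplus$ for orthogonal sums, and $V\ominus A$ for the orthogonal complement of $A$ in $V$. A ray and a unit vector spanning it are often denoted by the same letter.

### 2.1 The representation problem

**Definition 2.1 (Likelihood orders).** A *likelihood order* is a total preorder $\preceq$ on the subspaces of $H$ such that:

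- **(Mon)** $0\preceq A$ for all $A$, and $0\prec H$;
- **(dF)** if $A\perp C$ and $B\perp C$, then $A\preceq B$ if and only if $A\oplus C\preceq B\oplus C$;
- **(Neg)** if $A\preceq B$, then $B^\perp\preceq A^\perp$.

It is *continuous* if $\{A: A\prec B\}$ is open for every $B$.

These are the standard assumptions of Lehrer and Shmaya, with the trivial order excluded. By (Neg), continuity also makes $\{A:A\succ B\}$ open.

**Definition 2.2 (Representability).** A *state* is a function $\mu(A)=\operatorname{tr}(\rho\Pi_A)$, where $\rho$ is positive semidefinite of trace one. It *represents* $\preceq$ if $A\preceq B\Leftrightarrow\mu(A)\le\mu(B)$. It *partially represents* $\preceq$ if $A\preceq B\Rightarrow\mu(A)\le\mu(B)$.

Every state defines a continuous likelihood order. The representation problem asks for the converse.

Comparative probability on projections goes back to Ochs [1985]. Mutangadura [1990, 1992] proved that, in infinite dimension, weak continuity characterises representability by a normal state, and norm continuity characterises representability by a state on the algebra of bounded operators. He does not assume (Neg). In finite dimension, Lehrer and Shmaya [2006] obtained representations when some ray is as likely as $H$, and when all rays are equally likely. They also gave discontinuous orders that are not representable, so continuity cannot be dropped.

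Dimension two is easily disposed of. Fix a unit vector $p$, put $s=2|\langle x,p\rangle|^2-1$, and rank rays $x$ by $4s^3-3s$, with $0$ strictly below them and $H$ strictly above. This is a continuous likelihood order with several maximal rays. A nonconstant quadratic form on a plane has only one.

### 2.2 Connection with cancellation axioms

Two sequences of subspaces $(A_i)_{i\le n}$ and $(B_i)_{i\le n}$ are *balanced* if $\sum_i\Pi_{A_i}=\sum_i\Pi_{B_i}$. The analogue of Scott's [1964] axiom is:

- **(Scott$_n$)** If $(A_i)_{i\le n}$ and $(B_i)_{i\le n}$ are balanced and $A_i\preceq B_i$ for all $i$, then $A_i\sim B_i$ for all $i$.

Representable orders clearly satisfy it. Lehrer and Shmaya used a separation argument to characterise representability by continuity together with cancellation of all lengths and with arbitrary positive real weights. Fritz and Leifer [2015] give related results for test spaces. Our task is to determine how much cancellation already follows from Definition 2.1.

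For a self-adjoint operator $Q$, put $q(A)=\operatorname{tr}(Q\Pi_A)$. The order *agrees with $q$* on a family of subspaces if $A\preceq B\Leftrightarrow q(A)\le q(B)$ within that family. We proceed in two steps.

- **Step I.** Find $Q$ such that the order agrees with $q$ on rays, and show that this fixes all comparisons between subspaces of equal dimension.
- **Step II.** Translate the other comparisons into strict and weak linear inequalities for a number $t$, so that a solution makes $q(A)+t\dim A$ a representation. Then either solve the system or exhibit a balanced sequence that obstructs it.

### 2.3 Some preliminary observations

**Observation 2.3.** *Let $\preceq$ be a likelihood order.*

*(a) If $A\subseteq B$, then $A\preceq B$.*

*(b) If $A,B\subseteq V$, then $A\preceq B$ if and only if $V\ominus B\preceq V\ominus A$.*

*Proof.* For (a), adjoin $A$ to $0\preceq B\ominus A$. For (b), apply (Neg) and cancel $V^\perp$ by (dF). ∎

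Both facts appear in Lehrer and Shmaya [2006], the second for rays in a plane. We also use two theorems of Debreu. First, a total preorder on a second countable space whose strict upper and lower sets are open has a continuous real-valued representation [Debreu, 1964]. Given a continuous likelihood order, we fix such a function $F$. The second is the following.

**Theorem 2.4 (Debreu [1960]).** *Let $\Gamma$ be a continuous function on a product of three open intervals, strictly increasing in each variable. Suppose that the order $\Gamma$ induces on any two variables does not depend on the value at which the third is held. Then there are continuous strictly increasing functions $u_1,u_2,u_3$ such that $\Gamma(t_1,t_2,t_3)$ and $u_1(t_1)+u_2(t_2)+u_3(t_3)$ induce the same order.*

Finally, the unitary group (in the real case, the orthogonal group) acts transitively on tuples of mutually orthogonal subspaces of prescribed dimensions, and its orbit maps are open. So *any such tuple near a given one is its image under a unitary near the identity*. The same holds for orthonormal tuples of vectors. We use this fact repeatedly.

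## 3 Comparisons within a dimension

This section carries out Step I. We fix a continuous likelihood order and assume $d\ge4$. If all rays are equally likely, the order agrees on rays with the function $q$ given by $Q=0$. Until §3.5 we therefore assume that $F$ is not constant on $G_1$.

### 3.1 Adding two comparisons

Axiom (dF) changes one summand at a time. We first show that, locally, two summands can be changed together. Call $A\subseteq V$ *interior in $V$* if $V$ has subspaces $A^-,A^+$ of the same dimension as $A$ with $A^-\prec A\prec A^+$.

**Lemma 3.1 (Local addition).** *Let the subspace $A$ and the rays $c,w$ be mutually orthogonal. Suppose that $c$ is interior in $c\oplus w$ and that $A$ is interior in $(c\oplus w)^\perp$. Then, for all orthogonal pairs $(A_1,c_1)$ and $(A_2,c_2)$ sufficiently near $(A,c)$,*
$$A_1\preceq A_2\ \text{ and }\ c_1\preceq c_2\quad\Longrightarrow\quad A_1\oplus c_1\preceq A_2\oplus c_2 .$$
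*The conclusion is strict if either premise is.*

*Proof.* Put $W=c\oplus w$. The rays of $W$ form a circle or a 2-sphere. So there is a compact path $J$ of rays in $W$ that avoids $c$ and joins some $c^-\prec c$ to some $c^+\succ c$.

Choose a unitary $u$ near the identity with $uA=A_2$ and $uc=c_2$. By continuity $uc^-\prec c_2\prec uc^+$. Hence some ray $e\in uJ$ satisfies $e\sim c_2$, and $e\perp A_2$.

Since $J$ is compact and avoids $c$, the plane $c_1+e$ is near $W$, uniformly in the choice of $e$. Its complement is near $W^\perp$, and therefore contains subspaces of dimension $\dim A$ on both sides of $A_1$ in the order. By connectedness it contains some $Z\sim A_1$ of that dimension. Four applications of (dF) give
$$A_1\oplus c_1\sim Z\oplus c_1\preceq Z\oplus e\preceq A_2\oplus e\sim A_2\oplus c_2 .$$
A strict premise makes the corresponding middle step strict. ∎

Next we find a frame at which the hypotheses hold. For an orthonormal pair $(x,y)$, write
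$$x_\theta=\cos\theta\,x+\sin\theta\,y,\qquad y_\theta=\cos\theta\,y-\sin\theta\,x .$$
The pair is *$\varepsilon$-crossing* if $F(x_\theta)$ takes values both above and below $F(x)$ for $|\theta|<\varepsilon$. It is *crossing* if this holds for every $\varepsilon>0$.

**Lemma 3.2.** *There are orthonormal vectors $a_1,a_2,a_3,a_4$ such that $(a_i,a_j)$ is crossing whenever $i\ne j$.*

*Proof.* Call $(x,y)$ *flat* if there is $\varepsilon>0$ such that $F(x'_\theta)$ is constant on $|\theta|\le\varepsilon$ for every orthonormal pair $(x',y')$ near $(x,y)$.

If $F$ is constant near the ray $x$, then $(x,y)$ is flat. Conversely, let $(x,y)$ be flat and take a small $\eta>0$. Consider the rays $\cos\theta\,x_{-\eta}+\sin\theta\,y'$, where $\theta$ is near $\eta$ and $y'\perp x_{-\eta}$ is a unit vector near $y_{-\eta}$. They fill a neighbourhood of $x$, and all are equivalent to $x_{-\eta}$. So $F$ is constant near $x$.

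By Observation 2.3(b), if $(x,y)$ is flat then so is $(y,x)$. Thus, if $F$ is constant near one ray, it is constant near every ray orthogonal to that one. Any two rays have a common orthogonal ray, so $F$ would be locally constant, and hence constant, on $G_1$. We conclude that no pair is flat.

The $\varepsilon$-crossing pairs form an open set. Suppose they miss a neighbourhood of $(x,y)$. Then, for all $(x',y')$ near $(x,y)$, every point of a fixed small interval around $0$ is a local extremum of $\theta\mapsto F(x'_\theta)$. A function on an interval has only countably many local extreme values, so this continuous function is constant there. That makes $(x,y)$ flat. Hence the $\varepsilon$-crossing pairs are dense.

The maps sending an orthonormal quadruple to one of its ordered pairs are continuous and open. Baire's theorem, applied with $\varepsilon=1,\frac12,\frac13,\dots$, gives the required quadruple. ∎

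### 3.2 A local additive representation

**Proposition 3.3.** *There are continuous functions $h_1,h_2$, defined near the rays $a_1,a_2$ respectively, such that for all orthogonal pairs of rays $(x,y)$ and $(x',y')$ near $(a_1,a_2)$,*
$$x\oplus y\preceq x'\oplus y'\iff h_1(x)+h_2(y)\le h_1(x')+h_2(y').$$
*The function $h_1$ is not constant on any neighbourhood of $a_1$.*

*Proof.* Consider decompositions $H=x_1\oplus x_2\oplus x_3\oplus X_4$ in which $x_1,x_2,x_3$ are rays. Put $t_i=F(x_i)$ for $i\le 3$, and $t_4=F(X_4)$. Our base decomposition is $(a_1,a_2,a_3,A_4)$, where $a_4\in A_4$.

Let $\{i,j,k\}=\{1,2,3\}$. By Lemma 3.2, $a_j$ and $a_k$ are interior in $a_j\oplus a_k$, and $a_i$ is interior in $a_i\oplus A_4$. By Observation 2.3(b), $A_4$ is also interior in $a_i\oplus A_4$. So Lemma 3.1 applies with $(A,c,w)$ equal to $(a_i,a_j,a_k)$, and with $(A,c,w)$ equal to $(A_4,a_k,a_j)$.

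On a small compact neighbourhood $N$ of the base decomposition, it follows that:

1. $F(x_i\oplus x_j)$ is a strictly increasing function of $(t_i,t_j)$;
2. $F(x_k\oplus X_4)$ is a strictly increasing function of $(t_k,t_4)$.

These two subspaces are orthogonal complements. So, for two decompositions in $N$, (Neg) gives:

3. if $t_k=t_k'$, then $x_i\oplus x_j\preceq x_i'\oplus x_j'$ if and only if $t_4\ge t_4'$.

By (1) and (3), we can write $t_4=-\Gamma(t_1,t_2,t_3)$ on $N$, with $\Gamma$ strictly increasing in each variable. The order that $\Gamma$ induces on $(t_i,t_j)$ is the one given by (1), whatever the value of $t_k$. Also $\Gamma$ is continuous, because the map from the compact set $N$ onto the domain of $\Gamma$ is a quotient map.

We check that this domain contains an open box $J_1\times J_2\times J_3$ around the base value. Let $R_i(\theta)$ rotate $a_i$ towards $a_4$ through the angle $\theta$, fixing all vectors orthogonal to both. Apply $R_1(\theta_1)R_2(\theta_2)R_3(\theta_3)$ to the base decomposition. Then $t_1$ depends only on $\theta_1$, and $t_2$ only on $\theta_1,\theta_2$. Choose $\varepsilon_3$ so that the result lies in $N$ when all $|\theta_i|\le\varepsilon_3$.

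Since $(a_3,a_4)$ is crossing, there are $\varepsilon_2\le\varepsilon_3$ and an open interval $J_3\ni F(a_3)$ with the following property. Whenever $|\theta_1|,|\theta_2|\le\varepsilon_2$, the value $t_3$ covers $J_3$ as $\theta_3$ ranges over $[-\varepsilon_3,\varepsilon_3]$. In the same way, there are $\varepsilon_1\le\varepsilon_2$ and $J_2\ni F(a_2)$ such that, whenever $|\theta_1|\le\varepsilon_1$, the value $t_2$ covers $J_2$ for $|\theta_2|\le\varepsilon_2$. Finally, $t_1$ covers an open interval $J_1\ni F(a_1)$ for $|\theta_1|\le\varepsilon_1$. Choosing $\theta_1,\theta_2,\theta_3$ in that order reaches every point of the box.

Apply Theorem 2.4 on this box, and put $h_i=u_i\circ F$. Every orthogonal pair near $(a_1,a_2)$ extends to a decomposition in $N$. The equivalence now follows from (1) and (3), with $t_3$ held fixed. The last assertion holds because $(a_1,a_4)$ is crossing and $u_1$ is strictly increasing. ∎

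### 3.3 A local form of Gleason's theorem

By Proposition 3.3, $h_1(x)+h_2(y)$ depends only on the plane $x\oplus y$. Gleason's theorem concerns functions defined on all rays, so we need a local version of its continuous case.

**Lemma 3.4.** *Let $h_1,h_2$ be continuous near orthogonal rays $a_1,a_2$. Suppose that $h_1(x)+h_2(y)$ depends only on $x\oplus y$, for orthogonal $(x,y)$ near $(a_1,a_2)$. Then there is a self-adjoint $Q$ such that, near these rays, $h_1=q$ and $h_2=q+\text{constant}$.*

*Proof.* We first show that $h_1$ is given by a self-adjoint operator near $a_1$.

Replace each $h_i(x)$ by $\int h_i(ux)\eta(u)\,du$, where $\eta$ is a smooth probability density on the unitary group, supported near the identity. On smaller neighbourhoods, independent of $\eta$, the new functions are smooth and satisfy the hypothesis. They converge uniformly to the $h_i$ as the support shrinks. The functions given by self-adjoint operators form a finite-dimensional, hence closed, space. The neighbourhood obtained below does not depend on $\eta$, so we may assume that the $h_i$ are smooth.

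Extend $h_i$ to vectors by $\Phi_i(v)=\|v\|^2h_i(v/\|v\|)$. All derivatives below are real derivatives, and $\perp$ refers to the inner product of $H$. Differentiating $h_1(x_\theta)+h_2(y_\theta)$ at $\theta=0$ gives
$$D\Phi_1(x)[y]=D\Phi_2(y)[x].\tag{$*$}$$
By homogeneity, this holds for all orthogonal nonzero vectors $x,y$ whose rays are near $a_1,a_2$. For fixed $y$, the right side is linear in $x$. Differentiating twice along $v\perp y$, and writing $T=D^3\Phi_1(x)$, we obtain
$$T(v,v,y)=0\qquad(y\perp x,\ v\perp y).\tag{$**$}$$

Fix $x$ near $a_1$. So far $y$ ranges over a nonempty open subset of $W=x^\perp$. Substituting $v=\|y\|^2v_0-\langle v_0,y\rangle y$, with $v_0$ arbitrary, turns $(**)$ into a polynomial identity in $y$. So $(**)$ holds for every $y\in W$.

For orthonormal $v,y\in W$, it follows that $T(v_\theta,v_\theta,v_\theta)$ is constant in $\theta$. Since $v_\pi=-v$, it is zero. By polarisation, $T$ vanishes on $W\times W\times W$. Moreover $T(x,\cdot,\cdot)=0$, because $D^2\Phi_1$ is homogeneous of degree zero. In the real case this proves $T=0$.

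In the complex case the terms involving $ix$ remain. We have $T(ix,ix,ix)=0$, because $\Phi_1(x+s\,ix)=(1+s^2)\Phi_1(x)$. By $(**)$, we have $T(ix,ix,y)=0$ for $y\in W$, and $T(ix,w,y)=0$ for orthonormal $w,y\in W$. The latter makes $T(ix,w_\theta,w_\theta)$ constant in $\theta$, where $w_\theta$ rotates $w$ towards $y$. Applying this to $(w,y)$ and to $(iw,y)$ gives
$$T(ix,w,w)=T(ix,y,y)=T(ix,iw,iw).$$
On the other hand, $D^2\Phi_1(e^{is}x)[e^{is}w,e^{is}w]$ does not depend on $s$. Therefore
$$T(ix,w,w)=-2D^2\Phi_1(x)[iw,w],$$
and the right side changes sign when $w$ is replaced by $iw$. Hence $T(ix,w,w)=0$, and again $T=0$.

So $D^2\Phi_1$ is locally constant, and by Euler's identity $\Phi_1$ is a real quadratic form over a ball of rays around $a_1$. In the complex case this form is invariant under multiplication by $i$. Thus $\Phi_1(x)=\langle Q_1x,x\rangle$ with $Q_1$ self-adjoint. By symmetry, $h_2$ is given by a self-adjoint $Q_2$.

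Returning to the original functions, $(*)$ now says that $\operatorname{Re}\langle(Q_1-Q_2)x,y\rangle=0$ for all $y$ in an open subset of $x^\perp$. So every $x$ near $a_1$ is an eigenvector of $Q_1-Q_2$, and this operator is scalar. Take $Q=Q_1$. ∎

Fix the resulting $Q$. It is not scalar, since $h_1$ is not constant. Call a subspace *good* if the order agrees with $q$ on some neighbourhood of it. Goodness is an open condition, and we have shown that **the plane $a_1\oplus a_2$ is good**.

### 3.4 From one plane to all rays

For a unit vector $z$, put $n(z)=Qz-q(z)z$. This vector is orthogonal to $z$, and vanishes exactly when $z$ is an eigenvector. Call the ray $z$ *regular* if $n(z)\ne0$.

Suppose a subspace $Y\supseteq z$ is not orthogonal to $n(z)$. Then $q$ has nonzero derivative at $z$ along some arc of rays in $Y$. Moving a short piece of this arc by a unitary near the identity, we obtain:

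- **(IV)** Given a neighbourhood $O$ of $z$, every subspace sufficiently near $Y$ contains a ray in $O$ with any prescribed $q$-value sufficiently near $q(z)$.

**Lemma 3.5.** *If $P$ is a good plane, then every regular ray in $P$ or in $P^\perp$ is good.*

*Proof.* Let $z$ be a regular ray and let $V\supseteq z$. Say that $V$ is *suitable* if there are open neighbourhoods $O$ of $z$ and $\mathcal V$ of $V$ such that the order agrees with $q$ on any two rays of $O$ that lie in a common member of $\mathcal V$. We must show that $H$ is suitable.

Suppose first that $z\subseteq P$, and let $c=P\ominus z$. Then $c^\perp$ is suitable. Indeed, if $z_1,z_2$ are near $z$ and orthogonal to a ray $c'$ near $c$, then both planes $z_i\oplus c'$ are near $P$, and (dF) applies.

Suppose next that $z\subseteq P^\perp$. Then $P\oplus z$ is suitable. Indeed, if $z_1,z_2$ are near $z$ and lie in a subspace $V'$ near $P\oplus z$, then both planes $V'\ominus z_i$ are near $P$, and Observation 2.3(b) applies.

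In both cases there is a suitable subspace of dimension at least three. It remains to show that a suitable $V$ of dimension $j$, with $3\le j<d$, yields a suitable subspace of dimension $j+1$.

Choose a hyperplane $Y$ of $V$ containing $z$. Since $\dim Y\ge2$, a small unitary fixing $z$ lets us assume that $Y$ is not orthogonal to $n(z)$. Choose $V'\in\mathcal V$ with $V'\supset Y$ and $V'\ne V$, and put $W=V+V'$.

Let $z_1,z_2$ be rays near $z$ that lie in a subspace $\widetilde W$ near $W$. Choose unitaries $u_i$ near the identity with $u_iz=z_i$ and $u_iW=\widetilde W$. Then $u_1V$ and $u_2V'$ belong to $\mathcal V$. They are distinct hyperplanes of $\widetilde W$, and their intersection is near $Y$. By (IV), the intersection contains a ray $e\in O$ with $q(e)=q(z_1)$. Within $u_1V$ we get $z_1\sim e$. Within $u_2V'$, the rays $e$ and $z_2$ are compared according to $q$. So $W$ is suitable. ∎

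**Lemma 3.6.** *Let $x,y$ be orthogonal good rays, and let $R=x\oplus y$. If $Qx\notin R$, $Qy\notin R$ and $\langle Qx,y\rangle\ne0$, then $R$ is good.*

*Proof.* Since $\dim R^\perp\ge2$, there is a ray $w\subseteq R^\perp$ such that $w\not\perp Qx$ and $Qy\notin R\oplus w$. Then $x\oplus w$ is not orthogonal to $n(x)$, and $(x\oplus w)^\perp$ is not orthogonal to $n(y)$. As $x$ and $y$ are good, they are interior in these respective subspaces. So Lemma 3.1 applies with $(A,c)=(y,x)$.

Let $R_1,R_2$ be planes near $R$. Since $R$ is not orthogonal to $n(x)$, (IV) gives rays $x_i\subseteq R_i$ near $x$ with $q(x_i)=q(x)$. Put $y_i=R_i\ominus x_i$. Then $x_1\sim x_2$, so by Lemma 3.1 the planes $R_1,R_2$ are compared as $y_1,y_2$ are. These rays are near the good ray $y$, and $q(y_1)-q(y_2)=q(R_1)-q(R_2)$. ∎

**Proposition 3.7.** *The order agrees with $q$ on $G_1$.*

*Proof.* We first show that every regular ray $z$ is good. The good planes form a nonempty open set, so some good plane $P$ neither contains $z$ nor is orthogonal to it. Let $x$ and $y$ be the rays spanned by the projections of $z$ on $P$ and $P^\perp$. Then $z\subseteq R=x\oplus y$, and $x$ lies in a good plane orthogonal to $y$. This last property survives small perturbations of the orthogonal pair $(x,y)$.

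Apply a small unitary fixing $z$, so that the ray $R\ominus z$ neither contains $n(z)$ nor is orthogonal to it. Then $Qz\notin R$, so at most one ray of $R$ is mapped into $R$ by $Q$. Also, the compression of $Q$ to $R$ is not scalar, so it has just two eigenrays. Rotate $(x,y)$ slightly inside $R$ to avoid these finitely many rays. Now $Qx,Qy\notin R$ and $\langle Qx,y\rangle\ne0$.

In particular $x$ and $y$ are regular, so they are good by Lemma 3.5. Then $R$ is good by Lemma 3.6, and $z$ is good by Lemma 3.5.

Now let $s$ lie between the extreme eigenvalues of $Q$ without being an eigenvalue. All rays with $q=s$ are regular, so $F$ is locally constant on this level set. We claim that the level set is connected. Its rays are spanned by the vectors $v+w$, where $v$ and $w$ lie in the positive and negative spectral subspaces of $Q-s$ and
$$\langle(Q-s)v,v\rangle=1=-\langle(Q-s)w,w\rangle .$$
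Each of these two ellipsoids is connected unless it consists of two antipodal points. That can happen for at most one of them, and an overall change of sign then selects one of the two points. The claim follows, so $F$ is constant on the level set.

Finally, consider the quarter circle from an eigenvector for the least eigenvalue to an eigenvector for the greatest. Along it $q$ increases strictly, and its interior rays are regular. So along it $F=g\circ q$, with $g$ continuous and strictly increasing. By the preceding paragraph, $F=g\circ q$ on the dense set of rays whose $q$-value is not an eigenvalue. By continuity, the equality holds on all of $G_1$. ∎

### 3.5 From rays to subspaces

We now allow $F$ to be constant on $G_1$ again. The passage to higher dimensions uses a balanced exchange of two rays.

**Theorem 3.8 (Representation within each dimension).** *If $d\ge4$, then for every continuous likelihood order there is a self-adjoint $Q$ such that the order agrees with $q$ on each $G_k$.*

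*Proof.* We have the case $k=1$. Let $k\ge2$, assume the result for $k-1$, and take $A,B\in G_k$. If they share a ray, cancel it by (dF) and use the induction hypothesis.

Suppose that $A\cap B=0$. Choose unit vectors $x\in A$ and $y\in B$ maximising $|\langle x,y\rangle|$. Then $x\perp B\ominus y$ and $y\perp A\ominus x$. Put
$$C=x\oplus(B\ominus y),\qquad D=y\oplus(A\ominus x).$$
The sequences $(A,B)$ and $(C,D)$ are balanced, so $q(C)+q(D)=q(A)+q(B)$.

Both $C$ and $D$ belong to the set $\mathcal E$ of $k$-dimensional subspaces that share a ray with $A$ and a ray with $B$. This set is connected. Indeed, it is the image of the bundle whose base consists of the pairs of rays $x'\subseteq A$, $y'\subseteq B$, and whose fibre is the Grassmannian of $k$-dimensional subspaces containing $x'+y'$. So some $E\in\mathcal E$ has $q(E)=\frac12(q(A)+q(B))$. By the first case, $E$ is compared with both $A$ and $B$ according to $q$. Transitivity finishes the proof. ∎

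## 4 A representation theorem

We turn to Step II. Let $d\ge4$, fix a continuous likelihood order, and take $Q$ from Theorem 3.8. Put $m=\lfloor d/2\rfloor$.

A pair $(A,B)$ is *adjacent* if $\dim B=\dim A+1$, and its *gap* is then $q(B)-q(A)$. A pair is an *inversion* if $\dim A<\dim B$ and $B\preceq A$. It is *central* if $d$ is odd and its dimensions are $(m,m+1)$.

### 4.1 The system of linear inequalities

**Observation 4.1.** *If $\dim B\ge\dim A+2$, then some $E$ of dimension $\dim A+1$ lies weakly between $A$ and $B$ in the order.*

*Proof.* The values of $F$ in that dimension form an interval. By Observation 2.3(a), it contains a value at least $F(A)$ and a value at most $F(B)$. So it meets the closed interval between $F(A)$ and $F(B)$. ∎

By induction on the difference of dimensions, $\mu_t(A)=q(A)+t\dim A$ therefore gives the correct order on all pairs as soon as it does so on adjacent pairs. In that case (Mon) shows that $(Q+tI)/\mu_t(H)$ is a density operator representing the order. So we must solve the following system, which has one constraint for each adjacent pair $(A,B)$, of gap $\delta$:
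$$\delta+t>0\ \text{ if }A\prec B,\qquad \delta+t=0\ \text{ if }A\sim B,\qquad \delta+t<0\ \text{ if }A\succ B.\tag{L}$$

By the transposition theorem of Motzkin [1936], a finite part of (L) is unsolvable only if a nonnegative combination of its inequalities cancels to a contradiction. With a single unknown, two inequalities suffice for this. The essential question is thus whether two adjacent pairs with the same gap can be compared differently.

Assume for now that $Q$ is not scalar. Let its eigenvalues be $\lambda_1\ge\dots\ge\lambda_d$, with orthonormal eigenvectors $p_1,\dots,p_d$. Let $M_k$ and $L_k$ be the sums of the $k$ largest and the $k$ smallest eigenvalues. The range of $q$ on $G_k$ is $I_k=[L_k,M_k]$. Hence the gaps in dimensions $(k,k+1)$ form the interval
$$\Delta_k=[\ell_k,\ M_{k+1}-L_k],\qquad\text{where }\ \ell_k=L_{k+1}-M_k .$$

Taking complements shows that $\Delta_k=\Delta_{d-1-k}$. In passing from $\Delta_{k-1}$ to $\Delta_k$, the lower endpoint changes by $\lambda_{d-k}-\lambda_k$ and the upper endpoint by $\lambda_{k+1}-\lambda_{d-k+1}$. Therefore
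$$\Delta_0\subseteq\Delta_1\subseteq\dots\subseteq\Delta_{m-1}\subseteq\Delta_m .$$
In particular, the gap of every non-central adjacent pair belongs to $\Delta_{m-1}$.

**Lemma 4.2.** *For each $z\in[\lambda_d,\lambda_1]$ there is a ray $c$ with $q(c)=z$ and the following property. If $0\le k<d$, $a\in I_k$ and $a+z\in I_{k+1}$, then $c^\perp$ contains a $k$-dimensional subspace of $q$-value $a$.*

*Proof.* Choose $j$ with $\lambda_{j+1}\le z\le\lambda_j$, and choose $c\subseteq p_j\oplus p_{j+1}$ with $q(c)=z$. If $k<j$, then $p_1\oplus\dots\oplus p_k$ lies in $c^\perp$ and has value $M_k\ge a$. If $k\ge j$, then $(p_1\oplus\dots\oplus p_{k+1})\ominus c$ has value $M_{k+1}-z\ge a$. The same argument from the other end of the spectrum gives a $k$-dimensional subspace of $c^\perp$ with value at most $a$. Now use connectedness. ∎

**Lemma 4.3 (The gap determines the comparison).** *If $\delta\in\Delta_{m-1}$, then all adjacent pairs of gap $\delta$ are compared in the same way.*

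*Proof.* The indices $k$ with $\delta\in\Delta_k$ are consecutive, and they include $m-1$ and $m$. So it suffices to take two such indices $k,k+1$, and to show that all pairs of gap $\delta$ in dimensions $(k,k+1)$ and $(k+1,k+2)$ are compared alike.

For a pair of gap $\delta$ in dimensions $(k,k+1)$, the value $q(A)$ ranges over
$$\Sigma_k=\big[\max(L_k,L_{k+1}-\delta),\ \min(M_k,M_{k+1}-\delta)\big].$$
By Theorem 3.8, this value determines the comparison.

Let $a\in\Sigma_k$ and $a'\in\Sigma_{k+1}$, and suppose that $z=a'-a$ lies in $[\lambda_d,\lambda_1]$. Lemma 4.2 gives a ray $c$ of value $z$ and an adjacent pair $A,B\subseteq c^\perp$ with values $a$ and $a+\delta$. Adjoining $c$ and using (dF), we see that $a$ and $a'$ give the same comparison.

Parametrise $\Sigma_k$ and $\Sigma_{k+1}$ affinely, from lower to upper endpoint, by $a(s)$ and $a'(s)$ with $s\in[0,1]$. The upper endpoints differ by a number between $\lambda_{k+2}$ and $\lambda_{k+1}$. Likewise, the lower endpoints differ by a number between two eigenvalues. So $z(s)=a'(s)-a(s)$ always lies in $[\lambda_d,\lambda_1]$, and $a(s)$ and $a'(s)$ give the same comparison.

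For $s<s'$ we have
$$a'(s)-a(s')\ \le\ z(s)\ \le\ a'(s')-a(s).$$
If $s'-s$ is below a fixed positive bound, both outer terms are within $(\lambda_1-\lambda_d)/2$ of $z(s)$. Then at least one of them lies in $[\lambda_d,\lambda_1]$, and so $s$ and $s'$ give the same comparison. The comparison is therefore independent of $s$. ∎

**Proposition 4.4.** *If the order is not representable, then $Q$ is not scalar, the order has inversions, and every inversion is central.*

*Proof.* If there are no inversions, every sufficiently large $t$ solves (L).

Suppose $Q$ is scalar, so that subspaces of equal dimension are equivalent. If rays were equivalent to $0$, then (dF) would give $H\sim0$. So rays are strictly above $0$, and (dF) shows that there are no inversions. (This case is in Lehrer and Shmaya [2006].)

Now suppose that $Q$ is not scalar and that there is a non-central inversion. If its dimensions differ by at least two, Observation 4.1 breaks it into at least two adjacent inversions, at most one of which is central. So there is a non-central adjacent inversion, say in dimensions $(k,k+1)$. In these dimensions there are also pairs with $A\preceq B$, by Observation 2.3(a). By connectedness, some such pair has $A\sim B$. Its gap $\delta_0$ belongs to $\Delta_{m-1}$, so by Lemma 4.3 every adjacent pair of gap $\delta_0$ is an equivalence.

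We claim that $t=-\delta_0$ solves (L). Take an adjacent pair $(A,B)$ of gap $\delta$, in dimensions $(j,j+1)$. If it is not central, Lemma 4.3 lets us replace it by a pair of the same gap in dimensions $(m-1,m)$. In either case we may assume that $\delta_0\in\Delta_j$.

If $\delta>\delta_0$, move the point $(q(A),q(B))$ linearly towards $(M_j,L_{j+1})$ until its gap is $\delta_0$. This gives $A',B'$ with $A\preceq A'\sim B'\preceq B$, where at least one of the outer comparisons is strict. Hence $A\prec B$. If $\delta<\delta_0$, moving towards $(L_j,M_{j+1})$ gives $A\succ B$ in the same way. ∎

### 4.2 Even dimensions

When $d$ is even there are no central pairs. Proposition 4.4 then gives our main result.

**Theorem 4.5 (Representation theorem for even dimensions).** *Let $H$ be a real or complex Hilbert space of even dimension $d\ge4$. A total preorder on its subspaces is represented by a state if and only if it is continuous and satisfies* (Mon), (dF) *and* (Neg).

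### 4.3 Odd dimensions

Now let $d=2m+1\ge3$. A central pair with gap in $\Delta_m\setminus\Delta_{m-1}$ occurs in no nontrivial instance of (dF). We exploit this freedom.

Start from any self-adjoint $Q$, with the notation of §4.1, and put $\gamma=\lambda_m-\lambda_{m+1}$. Then $\ell_{m-1}=\ell_m+\gamma$. For $A\in G_m$ and $B\in G_{m+1}$, define
$$\alpha(A)=M_m-q(A),\qquad\beta(B)=q(B)-L_{m+1}=\alpha(B^\perp).$$
Both are nonnegative, and the gap of $(A,B)$ is $\ell_m+\alpha(A)+\beta(B)$.

**Definition 4.6 (Twisted orders).** Let $0<r<\gamma$. Let $\iota$ be a decreasing homeomorphism of $[0,r]$ such that $\iota(\iota(s))=s$ and $s+\iota(s)<\gamma$ for all $s$. Define the continuous, strictly increasing function
$$h(s)=s-\iota(s)\quad(0\le s\le r),\qquad h(s)=s\quad(s\ge r).$$
The order $\preceq_{Q,\iota}$ ranks $G_m\cup G_{m+1}$ by assigning $-h(\alpha(A))$ to $A\in G_m$ and $h(\beta(B))$ to $B\in G_{m+1}$. It compares all other pairs first by dimension and then by $q$. We call it *twisted* if $s+\iota(s)$ is not constant.

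Since $h(\iota(s))=-h(s)$, a central pair is an inversion exactly when $\alpha\le r$ and $\beta\le\iota(\alpha)$. It is an equivalence exactly when $\alpha\le r$ and $\beta=\iota(\alpha)$.

For an example in dimension three, let $Q$ be the projection onto a ray $p$, and let $\sqrt s+\sqrt{\iota(s)}=1/\sqrt2$. Rays are ranked by their closeness to $p$. A ray $x$ is at least as likely as a plane $y^\perp$ exactly when
$$\sin\angle(x,p)+\sin\angle(y,p)\le 1/\sqrt2 .$$
In any odd dimension, the same $\iota$ gives a twisted order when $Q$ is a projection of rank $m$.

**Proposition 4.7.** *Every $\preceq_{Q,\iota}$ is a continuous likelihood order. If it is twisted, then it violates* (Scott$_4$), *and no state partially represents it.*

*Proof.* Continuity, (Mon) and (Neg) are immediate from the definition. Within each dimension the order agrees with $q$, so (dF) holds when $\dim A=\dim B$.

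To verify (dF) for $\dim A<\dim B$ and $C\ne0$, it suffices to show that neither $(A,B)$ nor $(A\oplus C,B\oplus C)$ is an inversion. All inversions are central and have $\alpha+\beta<\gamma$. If the members of a central pair share a ray, then removing that ray shows that the gap is at least $\ell_{m-1}$, that is, $\alpha+\beta\ge\gamma$. So such a pair is not an inversion, which deals with $(A\oplus C,B\oplus C)$. If $(A,B)$ is central, then its members lie in $C^\perp$, which has dimension at most $2m$. So they too share a ray. This proves (dF).

Suppose now that the order is twisted. For $0\le s\le\gamma$, let
$$A_s^\pm=p_1\oplus\dots\oplus p_{m-1}\oplus\Big(\sqrt{1-s/\gamma}\;p_m\pm\sqrt{s/\gamma}\;p_{m+1}\Big),\qquad B_s^\pm=(A_s^\pm)^\perp .$$
Then $\alpha(A_s^\pm)=\beta(B_s^\pm)=s$. The off-diagonal terms cancel in $D(s)=\Pi_{A_s^+}+\Pi_{A_s^-}$, so $D(s)$ is an affine function of $s$.

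Choose $s_1,s_2$ with $s_1+\iota(s_1)<s_2+\iota(s_2)$. Scale $(s_2,\iota(s_2))$ down to a point $(u,v)$ with $u+v=s_1+\iota(s_1)$. Then $h(u)+h(v)<0$, and we have four comparisons:
$$A_{s_1}^+\sim B_{\iota(s_1)}^+,\qquad A_{s_1}^-\sim B_{\iota(s_1)}^-,\qquad B_v^+\prec A_u^+,\qquad B_v^-\prec A_u^- .$$
The projections on the left sum to $D(s_1)+2I-D(v)$. Those on the right sum to $2I-D(\iota(s_1))+D(u)$. These are equal because $D$ is affine. So (Scott$_4$) fails.

Finally, suppose a state $\mu$ partially represents the order. It gives equal values to equivalent subspaces. So for $\alpha(A)=s\le\gamma$ we have $\mu(A)=f(s)$, where $f(s)=\frac12\operatorname{tr}(\rho D(s))$ is affine. The central equivalences give $f(s)+f(\iota(s))=1$ on $[0,r]$. As $s+\iota(s)$ is not constant, $f$ is identically $\frac12$.

Thus $\mu=\frac12$ on a nonempty open subset of $G_m$, and by real analyticity on all of $G_m$. But the average of $\mu$ over the $m$-dimensional coordinate subspaces of an orthonormal basis is $m/d<\frac12$. ∎

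From dimension five on, there are no other counterexamples.

**Theorem 4.8 (Classification in odd dimensions).** *Let $d\ge5$ be odd. The continuous likelihood orders that are not representable are exactly the twisted orders.*

*Proof.* Proposition 4.7 gives one inclusion. For the other, take a continuous likelihood order that is not representable. By Theorem 3.8 and Proposition 4.4, it compares all non-central pairs first by dimension and then by $q$, and it has a central inversion.

Write $F=\varphi(\alpha)$ on $G_m$ and $F=\psi(\beta)$ on $G_{m+1}$. Both functions are continuous on $[0,M_m-L_m]$, an interval that contains $[0,\gamma]$. The first is strictly decreasing and the second strictly increasing. We have three facts:

- $\varphi(0)\ge\psi(0)$, because there is a central inversion.
- $\varphi(\alpha)<\psi(\beta)$ whenever $\alpha+\beta=\gamma$. This is Lemma 4.3 with $\delta=\ell_{m-1}$, since there are no inversions in dimensions $(m-1,m)$.
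- $\varphi(\alpha)=\psi(\beta)$ if and only if $\varphi(\beta)=\psi(\alpha)$, by (Neg).

So $\gamma>0$, and there is $r\in[0,\gamma)$ with $\varphi(r)=\psi(0)$ and $\varphi(0)=\psi(r)$. The map $\iota=\psi^{-1}\circ\varphi$ is then a decreasing homeomorphism of $[0,r]$, and it is an involution. The continuous function $s+\iota(s)$ starts at $r$ and never equals $\gamma$, so it stays below $\gamma$. A central pair is an inversion exactly when $\alpha\le r$ and $\beta\le\iota(\alpha)$, with equivalence exactly when $\beta=\iota(\alpha)$.

Suppose that $s+\iota(s)$ is constant, which includes the case $r=0$. Then central pairs are compared by the sign of $\alpha+\beta-r$. All other adjacent pairs have gap at least $\ell_m+\gamma>\ell_m+r$. So $t=-(\ell_m+r)$ solves (L), contrary to assumption. Hence $r>0$, and the order is the twisted order $\preceq_{Q,\iota}$. ∎

### 4.4 General representation theorem

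Combining Theorem 4.5, Proposition 4.7 and Theorem 4.8, we obtain a statement that does not mention parity.

**Theorem 4.9 (Representation theorem for all dimensions $d\ge4$).** *For a continuous likelihood order on a real or complex Hilbert space of finite dimension $d\ge4$, the following are equivalent:*

1. *it is represented by a state;*
2. *it is partially represented by a state;*
3. *it satisfies* (Scott$_4$).

On a Boolean algebra with $n\geq 5$ atoms, cancellation axioms involving at least $n-1$ comparisons are needed [Fishburn, 1997]. For continuous orders on Hilbert spaces of dimension at least four, the length required does not grow with the dimension.

## 5 Applications and other directions

### 5.1 Adding one dimension

An agent can be asked to extend her ranking to a system with one further orthogonal outcome. In odd dimensions, her ability to do so is exactly what representability requires. This holds even in dimension three.

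**Corollary 5.1.** *Let $d\ge3$ be odd. A likelihood order on $H$ is representable if and only if it extends to a continuous likelihood order on a space of dimension $d+1$ containing $H$.*

*Proof.* If $\rho$ represents the order, use $\rho\oplus0$. Conversely, by Theorem 4.5 the extension is represented by a state $\mu$. Since $0\prec H$, we have $\mu(H)>0$, and $\mu/\mu(H)$ represents the original order. ∎

### 5.2 Finite lists of judgments

Mierzewski [2025] characterises when given strict and weak comparisons can be satisfied by one probability measure. Theorem 4.5 turns the same separation argument into a consistency test for the qualitative axioms.

**Corollary 5.2.** *Let $d\ge4$ be even, let $A_i,B_i$ $(i\le n)$ be subspaces, and let $S\subseteq\{1,\dots,n\}$. Exactly one of the following holds.*

1. *Some continuous likelihood order ranks every ray strictly above $0$, has $A_i\preceq B_i$ for all $i$, and has $A_i\prec B_i$ for $i\in S$.*
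2. *There are reals $c_i\ge0$ such that $Z=\sum_ic_i(\Pi_{A_i}-\Pi_{B_i})$ is positive semidefinite, and either $Z\ne0$ or $c_i>0$ for some $i\in S$.*

*Proof.* Put $X_i=\Pi_{B_i}-\Pi_{A_i}$. By Theorem 4.5, (1) says that some positive definite $\rho$ has $\operatorname{tr}(\rho X_i)\ge0$ for all $i$, strictly for $i\in S$. Computing $\operatorname{tr}(\rho Z)$ shows that (1) and (2) are incompatible.

Suppose (1) fails. Consider the convex cone of points $(\rho,(\operatorname{tr}\rho X_i)_{i\in S})$, where $\rho$ is self-adjoint and $\operatorname{tr}(\rho X_j)\ge0$ for $j\notin S$. It misses the open convex cone $\{\rho\text{ positive definite}\}\times(0,\infty)^S$. Separation gives a nonzero tuple $(Z,(c_i)_{i\in S})$, with $Z$ positive semidefinite and $c_i\ge0$, such that
$$\operatorname{tr}\Big(\rho\big(Z+\textstyle\sum_{i\in S}c_iX_i\big)\Big)\le0$$
for all those $\rho$. By Farkas' lemma, there are $c_j\ge0$ for $j\notin S$ with $Z+\sum_ic_iX_i=0$. This is (2). ∎

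### 5.3 Dimension three and weaker axioms

In dimension three we have shown that non-representable orders exist, but we have not classified them. Lemma 3.1 needs four dimensions, and we do not know whether a continuous order on the rays of a three-dimensional space must agree with a quadratic form. We also do not know whether (Neg) can be omitted from Theorem 4.5, as it can from Mutangadura's infinite-dimensional theorems.

## 6 Conclusion

The problem of Lehrer and Shmaya has the following answer. All continuous likelihood orders on a Hilbert space of finite dimension $d\geq 2$ are represented by states if and only if $d$ is even and at least four.

From dimension four on, the axioms always force the Born ordering among subspaces of equal dimension. What remains is a system of linear inequalities in one unknown. In even dimensions, de Finetti's axiom connects all of these inequalities and makes the system solvable. In odd dimensions it can leave some comparisons between the two middle dimensions unconstrained, and every resulting failure is witnessed by a balanced sequence of length four.
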